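\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[]{Gradient Flow Aggregation via a Change of Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Steinerberger's Beurling estimate and growth bound for Gradient Flow Aggregation, in which particles come from infinity along the gradient of $E(x)=\sum_{j} \|x-x_j\|^{-\alpha}$. Run at a suitable speed, the flow never decreases area and has flux $2\pi$ at infinity. This removes the non-degeneracy assumption and the geometric lemmas of the original argument. It also improves the result: for $0\le \alpha<1$, the bound $c_\alpha n^{(3\alpha+1)/(2\alpha+2)}$ on the diameter of $n$ particles is replaced by the optimal
$$\diam\{x_1,\dots,x_n\}\le C_\alpha \sqrt n,$$
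and the growth is sub-ballistic for every $\alpha<\infty$.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Aggregation models}
This note concerns the size of a planar cluster that grows by catching one random particle at a time. The classical example is Diffusion Limited Aggregation, due to Witten \& Sander \cite{witten}, for which Kesten \cite{kesten} bounded the diameter of $n$ particles by $cn^{2/3}$. His method has two steps: a Beurling estimate says that no particle is very likely to be hit, and a count of paths turns this into a growth bound. Benjamini \& Yadin \cite{ben} extended the method to general graphs, and Bosch \& Winter \cite{bosch} to other lattice models. Steinerberger \cite{stein} introduced Gradient Flow Aggregation (GFA) and carried out both steps for it. We know of no other proof of his results, and we simplify both steps.

\subsection{Gradient Flow Aggregation}
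Fix $0\le\alpha<\infty$. The energy of distinct points $x_1,\dots,x_n\in\mathbb R^2$ is
$$E(x)=\sum_{j=1}^n \frac{1}{\|x-x_j\|^{\alpha}} \quad (\alpha>0),\qquad E(x)=-\sum_{j=1}^n\log\|x-x_j\| \quad (\alpha=0).$$
Release a particle at a uniformly random point of a large circle $\|x\|=r$ and let it follow $\nabla E$. It \emph{lands} when it first leaves the open set
$$\Omega=\{x\in\mathbb R^2:\|x-x_j\|>1 \text{ for all } j\},$$
and it \emph{hits} $x_i$ if it lands at distance 1 from $x_i$. Let $p_i(r)$ be the probability of hitting $x_i$.

\begin{theorem}
There is a probability measure $\omega$ such that, for every Borel set $B$, the probability of landing in $B$ tends to $\omega(B)$ as $r\to\infty$. The limits $p_i=\lim_{r\to\infty}p_i(r)$ satisfy $p_1+\dots+p_n=1$.
\end{theorem}

GFA starts from one point $x_1$ and draws $x_{n+1}$ from the measure $\omega$ belonging to $x_1,\dots,x_n$. Its particles are therefore \emph{1-separated}: $\|x_i-x_j\|\ge1$ for $i\ne j$.

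Our three theorems are numbered like their counterparts in \cite{stein}. Those assume `property (P)', that $E$ has only finitely many critical points. This property is classical for $\alpha=0$, and for $\alpha=1$ it follows from a recent theorem of Enciso \& Peralta-Salas \cite{enciso}. We do not need it.

\subsection{The Beurling estimate}
Both estimates are stated in terms of
$$h_\alpha(n)=\begin{cases} \sqrt n & \text{if } 0\le\alpha<1,\\ \sqrt{n\log (2n)} & \text{if } \alpha=1,\\ n^{\alpha/(\alpha+1)} & \text{if } 1<\alpha<\infty.\end{cases}$$

\begin{theorem}[Beurling estimate]
For each $0\le\alpha<\infty$ there is a constant $c_\alpha$ such that every 1-separated set $\{x_1,\dots,x_n\}\subset\mathbb R^2$ satisfies
$$\max_{1\le i\le n}p_i\le c_\alpha\,\frac{h_\alpha(n)}{n}.$$
\end{theorem}

For $0\le\alpha\le1$ we have $h_\alpha(n)\le n^{(3\alpha+1)/(2\alpha+2)}$, so this contains the bound $c_\alpha n^{(\alpha-1)/(2\alpha+2)}$ of \cite[Theorem 2]{stein}, where the particles are also 1-separated. For $\alpha<1$ the rate $n^{-1/2}$ cannot be improved: in the grid $\{1,\dots,m\}^2$ only the boundary particles can be hit, so one of them has $p_i\ge 1/(4m)$.

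\subsection{The growth estimate}

\begin{theorem}[Growth bound]
For each $0\le\alpha<\infty$ there is a constant $C_\alpha$ such that GFA satisfies
$$\diam\{x_1,\dots,x_n\}\le C_\alpha\, h_\alpha(n)$$
with probability at least $1-e^{-\sqrt n}$. Almost surely, this holds for all large $n$.
\end{theorem}

This contains the bound $c_\alpha n^{(3\alpha+1)/(2\alpha+2)}$, $0\le\alpha\le1$, of \cite[Theorem 3]{stein}. It is optimal for all $\alpha<1$, since $n$ disjoint disks of radius $1/2$ need area of order $n$. It also shows that the growth is sub-ballistic for every finite $\alpha$, which answers Problem 5 of \cite{stein}.

\subsection{The idea and its sources}
The proof in \cite{stein} uses $\Delta E\ge0$ to compare the flux of $\nabla E$ through a large circle with its flux into a particle, and bounds the latter by a packing argument. We keep both of these ideas. The difficulty is that the flux through $\|x\|=r$ decays like $r^{-\alpha}$, so for $\alpha>0$ the comparison says nothing in the limit. In \cite{stein} it is therefore made at a finite radius, which is linked to infinity by a cone argument. That argument needs a topological description of the basins, which in turn needs property (P) and a study of critical points.

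We use the fact that the landing point does not depend on the speed of the particle. After a change of speed the flux no longer decays, and the divergence is still nonnegative by the triangle inequality (Lemma \ref{lem:field}). All the auxiliary steps can then be dropped.

The other tools are standard. Liouville's formula is used in a similar way in gravitational allocation \cite{chatterjee}, and the annulus in \S 3 is borrowed from the length--area method \cite[Chapter 4]{ahlfors}. In \S 4, one exponential sum replaces the tree embedding, the concentration inequality and the path count of \cite{stein}. This is the usual first-moment argument for branching random walks, see Kingman \cite{kingman}.

\subsection{Problems}
We leave two questions open.
\begin{enumerate}
\item Is $n^{\alpha/(\alpha+1)}$ the true order of the diameter when $\alpha>1$?
\item Is the logarithm needed when $\alpha=1$?
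\end{enumerate}

\section{Proof of Theorem 1}
We change the speed in \S 2.1 and deduce an area inequality in \S 2.2. Theorem 1 follows in \S 2.3, and the same two lemmas give Theorem 2.

\subsection{A change of speed}
For $x\notin\{x_1,\dots,x_n\}$, put
$$F(x)=\frac1n\sum_{j=1}^n\frac{x_j-x}{\|x-x_j\|^{\alpha+2}},\qquad S(x)=\frac1n\sum_{j=1}^n\frac{1}{\|x-x_j\|^{\alpha+1}},\qquad V=S^{-\frac{\alpha}{\alpha+1}}F.$$
We have $\nabla E=\alpha nF$ for $\alpha>0$ and $\nabla E=nF$ for $\alpha=0$. Thus $V$ is $\nabla E$ times a smooth positive function, and the two fields have the same trajectories and landing points. From now on, particles follow $V$.

\begin{lemma}\label{lem:field}
We have $\|V\|\le S^{1/(\alpha+1)}$ and $\dive V\ge0$. Moreover,
$$\varphi(x):=-\langle x,V(x)\rangle\to1\qquad\text{as }\|x\|\to\infty.$$
\end{lemma}

\begin{proof}
Let $Q=\frac1n\sum_j\|x-x_j\|^{-\alpha-2}$. Termwise differentiation and the triangle inequality give
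$$\dive F=\alpha Q,\qquad \|\nabla S\|\le(\alpha+1)Q,\qquad \|F\|\le S.$$
Hence $\|V\|\le S^{1/(\alpha+1)}$ and
$$S^{\frac{\alpha}{\alpha+1}}\dive V=\dive F-\frac{\alpha}{\alpha+1}\,\frac{\langle\nabla S,F\rangle}{S}\ge\alpha Q-\alpha Q=0.$$
The last claim follows from $S\sim\|x\|^{-\alpha-1}$ and $-\langle x,F\rangle\sim\|x\|^{-\alpha}$.
\end{proof}

\subsection{An area inequality}
Fix $r_0>2+\max_j\|x_j\|$ so large that $\varphi\ge1/2$ on $\{\|x\|\ge r_0\}$. In this region, trajectories satisfy
\begin{equation}\label{eq:inward}
\frac{d}{dt}\|x\|^2=-2\varphi(x)\le-1.
\end{equation}
For $r\ge r_0$ and $\theta\in\mathbb R/2\pi\mathbb Z$, let $\gamma(\theta,t)$ be the trajectory that starts at $y_r(\theta)=(r\cos\theta,r\sin\theta)$, and let $\tau(\theta)\in(0,\infty]$ be its landing time. By \eqref{eq:inward}, it stays in the disk $\|x\|<r$ for $t>0$. It is therefore defined for all finite $t\in[0,\tau(\theta)]$.

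The map $\gamma$ is injective. Indeed, if $\gamma(\theta,t)=\gamma(\theta',t')$ with $t\le t'$, then uniqueness for ODEs gives $\gamma(\theta',t'-t)=y_r(\theta)$. This point has norm $r$, so $t'=t$ and $\theta'=\theta$.

\begin{lemma}\label{lem:area}
Let $U\subset\Omega$ be open, and let $T_U(\theta)$ be the time that $\gamma(\theta,\cdot)$ spends in $U$ before landing. Then
$$\int_0^{2\pi}\varphi(y_r(\theta))\,T_U(\theta)\,d\theta\le\operatorname{area}(U).$$
\end{lemma}

\begin{proof}
By smooth dependence on initial data, the set $D=\{(\theta,t):0<t<\tau(\theta)\}$ is open and $\gamma$ is smooth. Its Jacobian $J=\det(\partial_\theta\gamma,\partial_t\gamma)$ starts from
$$J(\theta,0)=\det\big(y_r'(\theta),V(y_r(\theta))\big)=\varphi(y_r(\theta))>0.$$
Both columns solve the linear equation $\dot\xi=DV(\gamma)\,\xi$, so Liouville's formula gives $\partial_tJ=(\dive V)(\gamma)\,J$. Since $\dive V\ge0$,
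\begin{equation}\label{eq:jac}
J(\theta,t)\ge\varphi(y_r(\theta)).
\end{equation}
Integrate \eqref{eq:jac} over $D\cap\gamma^{-1}(U)$. Because $\gamma$ is injective, the integral of $J$ is the area of $U\cap\gamma(D)$.
\end{proof}

\subsection{Proof of Theorem 1}
\begin{proof}
Lemma \ref{lem:area} with $U=\Omega\cap\{\|x\|<r\}$ shows that $\tau$ is integrable. Hence almost every trajectory lands. Let $A_r(B)$ be the set of angles $\theta$ for which the trajectory from $y_r(\theta)$ lands in $B$, and consider the finite measures
$$m_r(B)=\frac1{2\pi}\int_{A_r(B)}\varphi(y_r(\theta))\,d\theta.$$
Since $\varphi\to1$, the probability of landing in $B$ is $m_r(B)+o(1)$ as $r\to\infty$.

We claim that $m_s\le m_r$ for $s>r\ge r_0$. Let $\gamma$ and $J$ refer to the starting radius $s$. By \eqref{eq:inward}, each trajectory crosses the circle of radius $r$ exactly once and transversally, say at
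$$y_r(g(\theta))=\gamma(\theta,t(\theta)).$$
The functions $t$ and $g$ are smooth by the implicit function theorem, and $g$ is injective because $\gamma$ is. Differentiate in $\theta$ and take the determinant with $\partial_t\gamma=V$. By \eqref{eq:jac},
$$\varphi\big(y_r(g(\theta))\big)\,g'(\theta)=J(\theta,t(\theta))\ge\varphi(y_s(\theta)).$$
As $g$ maps $A_s(B)$ into $A_r(B)$, integrating over $A_s(B)$ proves the claim.

Thus $\omega(B)=\lim_{r\to\infty}m_r(B)$ exists, and $\omega(\mathbb R^2)=1$. It is a measure because it is finitely additive and dominated by $m_{r_0}$. By injectivity of $\gamma$, at most one angle leads to any given landing point, so $\omega$ has no atoms. The unit circles around the $x_i$ carry $\omega$ and overlap in finitely many points. Therefore $\sum_ip_i=1$.
\end{proof}

\section{Proof of Theorem 2}
A packing argument shows that $V$ is slow. A trajectory that hits $x_i$ must then spend a long time near $x_i$, and Lemma \ref{lem:area} leaves room for few such trajectories.

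\begin{proof}
Let $x\in\Omega$, and let $1<d_1\le\dots\le d_n$ be its distances to the particles. The open disks of radius $1/2$ around the $k$ nearest particles are disjoint and lie within distance $d_k+1/2\le 3d_k/2$ of $x$. Comparing areas gives $d_k\ge\sqrt k/3$. By Lemma \ref{lem:field},
$$\|V(x)\|\le M:=3\left(\frac1n\sum_{k=1}^nk^{-\frac{\alpha+1}{2}}\right)^{\frac1{\alpha+1}}\qquad\text{for all }x\in\Omega.$$
The set $U=\{x\in\Omega:\|x-x_i\|<2\}$ has area at most $3\pi$. A trajectory that hits $x_i$ has to get from distance 2 to distance 1 from $x_i$ inside $\Omega$, so it has $T_U\ge1/M$. Since $\varphi\ge1/2$ on the starting circle, Lemma \ref{lem:area} gives
$$\frac12\cdot\frac{2\pi\,p_i(r)}{M}\le3\pi,\qquad\text{that is,}\qquad p_i(r)\le3M\quad\text{for all }r\ge r_0.$$
The sum over $k$ is at most $\frac{2}{1-\alpha}n^{(1-\alpha)/2}$ for $\alpha<1$, at most $1+\log n$ for $\alpha=1$, and bounded in $n$ for $\alpha>1$. In each case $3M\le c_\alpha h_\alpha(n)/n$.
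\end{proof}

\section{Proof of Theorem 3}
\begin{proof}
Consider
$$W_n=\sum_{i=1}^ne^{\|x_i-x_1\|}.$$
If $x_{n+1}$ hits $x_i$, then the new term is at most $e$ times the $i$-th term. Theorem 2 therefore gives
$$\mathbb E\left(W_{n+1}\mid x_1,\dots,x_n\right)\le W_n+e\sum_{i=1}^np_i\,e^{\|x_i-x_1\|}\le\left(1+ec_\alpha\frac{h_\alpha(n)}{n}\right)W_n.$$
Since $W_1=1$ and $h_\alpha(k)/\sqrt k$ is nondecreasing,
$$\log\mathbb E\,W_n\le ec_\alpha\sum_{k=1}^{n}\frac{h_\alpha(k)}{k}\le ec_\alpha\frac{h_\alpha(n)}{\sqrt n}\sum_{k=1}^n\frac1{\sqrt k}\le2ec_\alpha h_\alpha(n).$$
We also have $\diam\{x_1,\dots,x_n\}\le2\log W_n$. With $C_\alpha=4ec_\alpha+2$, Markov's inequality yields
$$\mathbb P\big(\diam\{x_1,\dots,x_n\}>C_\alpha h_\alpha(n)\big)\le e^{-C_\alpha h_\alpha(n)/2}\,\mathbb E\,W_n\le e^{-h_\alpha(n)}\le e^{-\sqrt n}.$$
These probabilities are summable, so the Borel--Cantelli lemma gives the almost sure statement.
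\end{proof}

\end{document}
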